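\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\+}{\oplus}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\e}{\vec{e}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vm}{\vec{m}}
\newcommand{\gf}{\{0,1\}}
\newcommand{\skl}[2]{\langle#1,#2\rangle}
\newcommand{\minrk}[1]{\mathrm{mr}(#1)}
\newcommand{\opt}[1]{\mathrm{opt}(#1)}
\newcommand{\proj}[2]{#1|_{#2}}

\begin{document}

\title{A Short Proof of the Row and Column Min-Rank Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A matrix $A$ with entries in $\{0,1,\ast\}$ describes a family of
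  semi-linear systems over $GF_2$: the constants in a row are the
  coefficients of an equation, and the starred variables may enter
  that equation in any way. Jukna and Schnitger proved that such a
  system in $n$ variables has at most $2^{n-r}$ solutions if $A$ has
  $r$ columns that stay linearly independent however the stars are
  filled in, or $r$ such rows whose sets of star positions are nested.
  We derive both bounds, in a few lines each, from one parity
  observation. The argument for rows does not need the nesting, and so
  it answers a question they left open. We also give short proofs of
  their theorems on the structure of solutions.
\end{abstract}

\section{Introduction}

How much can non-linear gates save when computing a linear operator?
Valiant~\cite{valiant} showed that circuits of linear size and
logarithmic depth can be turned into depth-$2$ circuits with few middle
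gates, in which each output also reads a few inputs directly. Once the
values of the middle gates are fixed, every output yields an equation
that is linear in all but a few variables. Upper bounds on the number
of solutions of such systems therefore give lower bounds for circuits.
This approach is due to Jukna and Schnitger~\cite{JS}.

\subsection{Semi-linear systems}

Let $A=(a_{ij})$ be an $m$-by-$n$ $(0,1,\ast)$-matrix. Write $S_i$ for
the set of star positions in row $i$, and $\va_i$ for this row with
zeroes in place of the stars. Filling in all stars with constants gives
a \emph{completion} of $A$. The least rank of a completion over $GF_2$
is the \emph{min-rank} $\minrk{A}$.

\begin{dfn}\label{dfn:sol}
  A \emph{system for} $A$ consists of equations
  $f_1(\x)=\dots=f_m(\x)=0$ in $\x\in\gf^n$, where
  \[
  f_i(\x)=\skl{\va_i}{\x}\+g_i(\proj{\x}{S_i})
  \]
  and $g_i$ is any boolean function of the variables indexed by $S_i$.
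  A set $L\subseteq\gf^n$ is a \emph{solution} for $A$ if all its
  vectors satisfy one such system. The largest size of a solution is
  denoted by $\opt{A}$.
\end{dfn}

Taking the linear parts from another completion of $A$ gives the same
systems, since the difference can be absorbed into the $g_i$. In
particular, the kernel of any completion is a solution, so
$\opt{A}\geq 2^{n-\minrk{A}}$.

\subsection{The Min-Rank Conjecture and its special cases}

The Min-Rank Conjecture of \cite{JS} asserts that
$\opt{A}\leq 2^{n-\epsilon\cdot\minrk{A}}$ for an absolute constant
$\epsilon>0$. Call a family of $(0,1,\ast)$-vectors \emph{independent}
if it is linearly independent over $GF_2$ for every way of filling in
the stars. Thus $r$ rows are independent exactly when they form a
matrix of min-rank $r$. The main result of \cite{JS} towards the
conjecture is that $\opt{A}\leq 2^{n-r}$ in each of two cases (we use
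the numbering of the arXiv version):
\begin{itemize}
\item $A$ has $r$ independent columns \cite[Theorem~4.4]{JS};
\item $A$ has $r$ independent rows, and their sets $S_i$ form a chain
  under inclusion \cite[Theorem~4.11]{JS}.
\end{itemize}
The proof for columns passes to a submatrix and then constructs a
completion on which two solution vectors collide. The proof for rows
introduces isolated and strongly isolated matrices, obtains isolating
vectors through three lemmas of linear algebra, and runs an induction
in a fourth lemma. The chain condition is what makes the induction
work, and Problem~9.5 of \cite{JS} asks whether it can be dropped.

We know of no other proofs of these theorems, and of no earlier answer
to the problem. A recent preprint~\cite{nonlin} announces in its title
that non-linear gates do help to compute linear maps. Its text was not
available to us, and nothing below depends on it.

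\subsection{Our results}

In Section~\ref{sec:row-col} we prove the bound $\opt{A}\leq 2^{n-r}$
for $r$ independent columns and for \emph{any} $r$ independent rows
(Theorem~\ref{thm:main}). This contains both theorems above and settles
Problem~9.5. The proof uses no induction, no auxiliary classes of
matrices, and no outside results.

The column half keeps the idea of \cite{JS} that a solution vector is
determined by its remaining coordinates, but reaches it directly. The
row half takes a different route: every nontrivial sum of the equations
holds for exactly half of all vectors, and this determines the number
of solutions. The last step is the classical computation behind
Niederreiter's criterion for orthogonal systems of
polynomials~\cite{niederreiter} and Vazirani's XOR lemma
(see~\cite{goldreich}). Our contribution is to notice that independence
of the rows supplies its hypothesis.

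The remaining sections are not needed for Theorem~\ref{thm:main}.
Section~\ref{sec:circuits} draws the consequence for circuits, and
Section~\ref{sec:structure} gives short proofs of the other three
theorems of~\cite{JS}.

\section{Independent rows and independent columns}
\label{sec:row-col}

Let $\e_j$ be the $j$th unit vector. If $a_{ij}$ is not a star, then
$g_i$ does not read $x_j$. Hence, for all $\x\in\gf^n$,
\begin{equation}\label{eq:flip}
  f_i(\x\+\e_j)=f_i(\x)\+a_{ij}\qquad\text{whenever $a_{ij}\neq\ast$.}
\end{equation}
We combine this with the following observation, which is also made in
\cite[Remark~4.1]{JS}.

\begin{lem}\label{lem:odd}
  Every nonempty subfamily of an independent family of
  $(0,1,\ast)$-vectors has a position in which none of its vectors has
  a star and an odd number of them have a~$1$.
\end{lem}

\begin{proof}
  Otherwise each position either sums to $0$ already, or contains a
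  star and can be filled in so that it sums to $0$. The completed
  subfamily then sums to the zero vector, contrary to independence.
\end{proof}

\begin{thm}[Row and column min-rank]\label{thm:main}
  If a $(0,1,\ast)$-matrix $A$ with $n$ columns has $r$ independent
  rows or $r$ independent columns, then $\opt{A}\leq 2^{n-r}$.
\end{thm}

\begin{proof}
  Let $L$ be a solution, with $f_1,\ldots,f_m$ vanishing on $L$.

  {\bf Rows.} Let $I$ index $r$ independent rows, and let
  $Z\supseteq L$ be the set of common zeroes of the $f_i$ with
  $i\in I$. For $T\subseteq I$ put $f_T=\bigoplus_{i\in T}f_i$. If
  $T\neq\emptyset$, Lemma~\ref{lem:odd} gives a column $j$ with no
  stars and an odd number of $1$'s in the rows $T$. By \eqref{eq:flip},
  flipping $x_j$ always flips $f_T(\x)$, so $\sum_{\x}(-1)^{f_T(\x)}=0$.
  Only $T=\emptyset$ therefore contributes to the last sum in
  \begin{equation}\label{eq:count}
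    2^r|Z|=\sum_{\x\in\gf^n}\ \prod_{i\in I}\Big(1+(-1)^{f_i(\x)}\Big)
    =\sum_{T\subseteq I}\ \sum_{\x\in\gf^n}(-1)^{f_T(\x)}=2^n\,.
  \end{equation}
  Hence $|L|\leq|Z|=2^{n-r}$.

  {\bf Columns.} Let $J$ index $r$ independent columns. Suppose that
  $\x,\y\in L$ differ exactly on a nonempty set $T\subseteq J$.
  Lemma~\ref{lem:odd} gives a row $i$ with no stars and an odd number
  of $1$'s in the columns $T$. Flipping the bits in $T$ one at a time,
  we get $f_i(\y)=f_i(\x)\+1$ from \eqref{eq:flip}. This is impossible,
  as $f_i$ vanishes on $L$. So a vector of $L$ is determined by its
  $n-r$ coordinates outside $J$, and $|L|\leq 2^{n-r}$.
\end{proof}

When $I$ consists of all the rows, \eqref{eq:count} is an exact count.

\begin{cor}\label{cor:exact}
  If $A$ is an $r$-by-$n$ $(0,1,\ast)$-matrix of min-rank $r$, then
  every system for $A$ is satisfied by exactly $2^{n-r}$ vectors.
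\end{cor}

\begin{ex}
  Append a column of stars to the matrix of \cite[Example~4.3]{JS}:
  \[
  A=\begin{pmatrix}
    1 & 1 & \ast & 1 & \ast\\
    1 & 0 & 1 & \ast & \ast\\
    1 & \ast & 0 & 0 & \ast
  \end{pmatrix},
  \qquad\qquad
  \begin{aligned}
    x_1\+x_2\+x_4&=g_1(x_3,x_5)\,,\\
    x_1\+x_3&=g_2(x_4,x_5)\,,\\
    x_1&=g_3(x_2,x_5)\,.
  \end{aligned}
  \]
  The rows are independent. Column $1$ prevents a single row, or all
  three rows, from summing to zero. Columns $2$, $4$ and $3$ do the
  same for the pairs $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. So exactly $4$
  vectors satisfy the system, whatever the $g_i$ are. No three columns
  are independent and no two sets $S_i$ are nested, so Theorems~4.4
  and~4.11 of \cite{JS} give only the bound~$8$.
\end{ex}

\section{Consequences for depth-$2$ circuits}
\label{sec:circuits}

A depth-$2$ circuit $F$ of \emph{width} $w$ for an operator
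$\x\mapsto M\x$ computes the $i$th output as
$\varphi_i(\proj{\x}{S_i},h(\x))$, where $h:\gf^n\to\gf^w$ and the
$\varphi_i$ are arbitrary. Its \emph{degree} is $\max_i|S_i|$, and it
is \emph{linear} if $h$ and all $\varphi_i$ are linear. Let $A_F$ be
$M$ with a star in each entry $(i,j)$ such that $j\in S_i$. The next
lemma and its proof are those of \cite[Lemmas~2.2 and~2.3]{JS}, in
condensed form.

\begin{lem}\label{lem:circ}
  We have $\opt{A_F}\geq 2^{n-w}$. Moreover, $M\x$ has a linear circuit
  of width $\minrk{A_F}$ with the same sets $S_i$.
\end{lem}

\begin{proof}
  The map $h$ takes some value $\vb$ on at least $2^{n-w}$ inputs. They
  all satisfy the equations $(M\x)_i=\varphi_i(\proj{\x}{S_i},\vb)$,
  and so form a solution for $A_F$.

  Now take a completion $B$ of $A_F$ of least rank. On the middle
  layer, compute the scalar products of $\x$ with a basis of the row
  space of $B$. Then $(B\x)_i$ is a parity of middle gates, and
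  $(M\x)_i\+(B\x)_i$ is a parity of variables indexed by $S_i$.
\end{proof}

Under the Min-Rank Conjecture the linear circuit would thus have width
at most $w/\epsilon$, which is \cite[Corollary~2.4]{JS}. Combining the
lemma with Theorem~\ref{thm:main} gives an unconditional statement.

\begin{cor}
  If $A_F$ has $r$ independent rows or $r$ independent columns, then
  $w\geq r$. If this holds for $r=\minrk{A_F}$, then $F$ can be made
  linear without increasing its width or its degree.
\end{cor}

\section{Structure of solutions}
\label{sec:structure}

Let $K_A$ be the set of vectors $\x$ such that, for some $i$, we have
$\proj{\x}{S_i}=\vec{0}$ and $\skl{\va_i}{\x}=1$. The first structural
theorem is a rewording of Definition~\ref{dfn:sol}, and we prove it as
in~\cite{JS}.

\begin{thm}[{\cite[Theorem~5.2]{JS}}]
  A set $L$ is a solution for $A$ iff $\x\+\y\notin K_A$ for all
  $\x,\y\in L$.
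\end{thm}

\begin{proof}
  A suitable $g_i$ exists iff, on $L$, the value $\skl{\va_i}{\x}$ is
  determined by $\proj{\x}{S_i}$. This fails iff some $\x,\y\in L$ have
  $\proj{(\x\+\y)}{S_i}=\vec{0}$ and $\skl{\va_i}{\x\+\y}=1$.
\end{proof}

The other two theorems have a common source: each $g_i$ is linear on
the projection of any subspace lying in a solution. The
\emph{co-distance} of a subspace $W$ is the least number of $1$'s in a
nonzero vector orthogonal to~$W$.

\begin{thm}[{\cite[Theorems~6.2 and~7.1]{JS}}]\label{thm:struct}
  Let $L$ be a solution for $A$, and $W\subseteq L$ a linear subspace.
  Then $W\subseteq\ker M$ for some completion $M$ of $A$. If the
  co-distance of $W$ exceeds $\max_i|S_i|$, then $M$ can be chosen with
  $L\subseteq\ker M$.
\end{thm}

\begin{proof}
  Let $W_i\subseteq\gf^{S_i}$ be the projection of $W$ onto $S_i$.
  Since $g_i(\proj{\x}{S_i})=\skl{\va_i}{\x}$ for all $\x\in W$, the
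  function $g_i$ is linear on $W_i$. Extend this restriction to a
  linear form on $\gf^{S_i}$, and write its coefficients into the stars
  of row $i$. The rows $\vm_i$ of the resulting completion $M$ satisfy
  \[
  \skl{\vm_i}{\x}=f_i(\x)\qquad\text{whenever $\proj{\x}{S_i}\in W_i$.}
  \]
  Hence $W\subseteq\ker M$. If $W_i\neq\gf^{S_i}$, then some nonzero
  vector supported in $S_i$ is orthogonal to $W$. The co-distance
  assumption excludes this. Under that assumption the displayed
  equality therefore holds for all $\x$ and $i$, and
  $L\subseteq\ker M$.
\end{proof}

\begin{rem}
  Every subset of the kernel of a completion is a solution. Taking
  $L=W$, we see that the subspaces that are solutions are exactly the
  subspaces of such kernels. The largest of them has $2^{n-\minrk{A}}$
  vectors.
\end{rem}

\section{Conclusion and open problems}

Rows and columns enter the min-rank bound through the same parity
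lemma. For a set of rows, it finds a variable that flips the sum of
their equations. For a set of columns, it finds an equation that
notices when all their variables are flipped.

Theorem~\ref{thm:main} does not decide the Min-Rank Conjecture, because
the min-rank can exceed the largest number of independent rows or
columns by a factor logarithmic in $n$ \cite[Lemma~8.4]{JS}.
Problem~9.3 of \cite{JS} asks how large this factor can be. With the
chain condition removed, that question bears directly on the
conjecture: if the factor is at most $c$ on some class of matrices,
then the conjectured bound holds on that class with $\epsilon=1/c$.

\end{document}
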